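\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Hidden periodic orbits and zeta functions]{Hidden periodic orbits and the
transcendence of zeta functions of holomorphic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic self-mapping of $\PP^k(\C)$ of degree $d\ge2$, and let
$\zeta_f$ be its Artin--Mazur zeta function, which counts periodic points without
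multiplicity. Hinkkanen proved in 1994 that $\zeta_f$ is rational when $k=1$.

We show that this fails in every higher dimension and every degree. For all
$k\ge2$ and $d\ge2$ we give an explicit polynomial endomorphism whose zeta
function has a natural boundary, and so is not algebraic. For $d\ge3$ its
coefficients are rational numbers. We also give a polynomial automorphism of
$\C^4$ whose zeta function has a natural boundary. The proofs count the periodic
orbits hidden at the cycles of an invariant line.
\end{abstract}

\maketitle

\section{Introduction and the main theorem}\label{S1}

Let $\PP^k$ be the complex projective space of dimension $k$. For $d\ge2$, let
$\End_d(\PP^k)$ be the set of self-mappings of $\PP^k$ given by $k+1$ forms of
degree $d$ with no common nonzero root. For $f\in\End_d(\PP^k)$ the set
$\Fix(f^n)$ of fixed points of the $n$-th iterate is finite. Let $N_n(f)$ be its
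cardinality, and put
\[
\zeta_f(t)=\exp\Big(\sum_{n\ge1}N_n(f)\frac{t^n}{n}\Big),\qquad
Z_f(t)=\frac{t\,\zeta_f'(t)}{\zeta_f(t)}=\sum_{n\ge1}N_n(f)t^n .
\]
The function $\zeta_f$ was introduced by Artin and Mazur \cite{AM}, who raised the
question of its algebraicity. Throughout, \emph{period} means least period.

Counted with multiplicity, $f^n$ has $1+d^n+\dots+d^{kn}$ fixed points \cite{FS}.
The difference between this number and $N_n(f)$ is due to periodic orbits that are
\emph{hidden} at other periodic points, in the sense that they appear only after
$f$ is perturbed. When $k=1$, orbits can be hidden only at parabolic cycles, and by
a theorem of Fatou there are finitely many of these. This leads to the following
result.

\begin{theorem}[Hinkkanen \cite{Hi}]\label{Hink}
If $f\in\End_d(\PP^1)$, then $\zeta_f$ is a rational function.
\end{theorem}

For $k\ge2$, infinitely many cycles may hide orbits. This already happens for
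products of polynomials, although the zeta function of such a product is still
rational (see Example \ref{E1}). So we are led to the following problem.

\begin{problem}\label{P1}
Let $k\ge2$. Is $\zeta_f$ rational, or at least algebraic, for every
$f\in\End_d(\PP^k)$?
\end{problem}

Theorem \ref{Hink} was extended to non-archimedean fields of characteristic zero by
Lee \cite{Le}. Transcendental zeta functions are known for algebraic mappings in
positive characteristic \cite{Br1,Br2,BC}, where they come from inseparability, and
for real interval mappings \cite{MT,OV}, where only real points are counted. Neither
mechanism is available over $\C$. The multiplicities of periodic points in higher
dimension were studied by Zhang \cite{Z1,Z2} and Hutz \cite{Hu}. To our knowledge
Problem \ref{P1} has remained open, and no endomorphism of $\PP^k$ with an irrational
zeta function was known.

We solve the problem in all dimensions and degrees. A power series is
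\emph{holonomic} if it satisfies a nontrivial linear differential equation with
polynomial coefficients. Every algebraic power series is holonomic.

\begin{theorem}\label{main}
Let $k\ge1$ and $d\ge2$. The following conditions are equivalent.

\textrm{(A)} $\zeta_f$ is rational for every $f\in\End_d(\PP^k)$.

\textrm{(B)} $\zeta_f$ is holonomic for every $f\in\End_d(\PP^k)$.

\textrm{(C)} $k=1$.

\noindent More precisely, if $k\ge2$, there is a polynomial mapping of $\C^k$ that
extends to some $f\in\End_d(\PP^k)$ with the following two properties.

\textrm{(i)} The function $(1-d^{2k-2}t^2)^{-1/2}\zeta_f(t)$ is meromorphic for
$|t|<d^{3/2-k}$. Thus $\zeta_f$ has branch points at $\pm d^{1-k}$.

\textrm{(ii)} $Z_f$ is meromorphic for $|t|<d^{2-k}$, and every point of the circle
$|t|=d^{2-k}$ is a limit of poles of $Z_f$.

\noindent If $d\ge3$, this mapping can be chosen with coefficients in $\Q$. If
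$d=2$, there is an element of $\End_2(\PP^k)$ with coefficients in $\Q$ whose zeta
function is not rational.
\end{theorem}

For $k=2$ and $d=3$ one can take
\[
(x,w)\mapsto\big(x^3-3x,\ w^3+\tfrac1{10}xw^2-w\big).
\]
For $k=d=2$ one can take
\begin{equation}\label{flambda}
f_\lambda(x,w)=\big(x^2+\lambda x,\ w^2-(x+\lambda)w\big)
\end{equation}
with any transcendental number $\lambda$. In this case we obtain the closed formula
\begin{equation}\label{formula}
\zeta_{f_\lambda}(t)=\frac{\Theta(t)}{(1-t)(1-2t)(1-4t)},\qquad
\Theta(t)=\sqrt{1-4t^2}\,\prod_{j\ge1}
\Big(\frac{1-2t^{2^j}}{1+2t^{2^j}}\Big)^{2^{-j-1}} .
\end{equation}
The same phenomenon occurs for invertible mappings.

\begin{theorem}\label{auto}
Let $\lambda,a,\eta\in\C$ be algebraically independent over $\Q$, and let $H$ be
the polynomial automorphism of $\C^4$ given by
\[
H(x,y,w,v)=\big(x^2+\lambda x+ay,\ x,\ w^3+\eta xw^2+(a-1)w+av,\ w\big).
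\]
Then every $\Fix(H^n)$ is finite, and $\zeta_H(t)=\Theta(t)/(1-6t)$. In particular
$\zeta_H$ is not holonomic.
\end{theorem}

\begin{remark}
Two cases are not settled here. For $d=2$ we do not know an example with algebraic
coefficients that satisfies (ii). We also do not know whether Theorem \ref{auto} has
an analogue in $\C^2$ or $\C^3$.
\end{remark}

The idea we start from is that of Zhang's paper \cite{Z2}. The number of orbits
hidden at a fixed point is read from the indices of the iterates, and these indices
are governed by the terms that survive in a resonant normal form. Zhang applies this
to a single germ. We apply it to all cycles on an invariant line at once.

In Section \ref{S2} we express $\zeta_f$ through hidden orbits and explain the
mechanism by two examples. Section \ref{S3} collects basic results. Section \ref{S4}
reduces the count of fixed points in a fibre to the vanishing of an alternating sum,
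and Section \ref{S5} determines when such sums vanish. Theorems \ref{main} and
\ref{auto} are proved in Sections \ref{S6} and \ref{S7}.

\section{Another expression of $\zeta_f$ via Dold's indices, and some examples}
\label{S2}

We write $\mu_g(p)$ for the index, or multiplicity, of an isolated fixed point $p$
of a holomorphic mapping $g$. The point is \emph{simple} if $\mu_g(p)=1$. For a
positive integer $n$, let $n'$ be the largest odd divisor of $n$. Put $e(n)=1$ if
$n$ is even, and $e(n)=0$ if $n$ is odd.

Suppose that $p$ is an isolated fixed point of every iterate of $g$. Define numbers
$\mathcal O_M(g,p)$ by
\[
\mu_{g^n}(p)=\sum_{M\mid n}M\,\mathcal O_M(g,p)\qquad(n\ge1).
\]
Then $M\mathcal O_M(g,p)$ is Dold's index \cite{Do}, and $\mathcal O_M(g,p)$ is the
number of orbits of period $M$ into which $p$ splits under a generic small
perturbation \cite{Z1,Z2}. It vanishes unless the linear part of $g$ at $p$ has a
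point of period $M$ \cite{CMY,Z1}.

Let $f\in\End_d(\PP^k)$. Choose a point $p$ in each cycle of $f$ whose period $m$
divides $n$, add the numbers $\mathcal O_{n/m}(f^m,p)$, and subtract the number of
cycles of period $n$. The result $h_n$ is the number of hidden orbits of period $n$.
By construction,
\[
1+d^n+\dots+d^{kn}-N_n(f)=\sum_{m\mid n}m\,h_m ,
\]
and hence
\[
\zeta_f(t)=\prod_{j=0}^k(1-d^jt)^{-1}\prod_{n\ge1}(1-t^n)^{h_n}.
\]
So $\zeta_f$ is rational whenever only finitely many cycles have a root of unity
among their multipliers.

\begin{example}\label{E1}
Let $f(x,w)=(x^2,w^2-w)$. For even $n$, each of the $2^n$ fixed points of $f^n$ on
the affine line $w=0$ has index $3$. Thus infinitely many orbits are hidden.
Nevertheless $f^n$ has $4^n-2e(n)2^n$ fixed points in $\C^2$, and the zeta function
of $f$ on $\C^2$ is the rational function $(1-4t^2)/(1-4t)$.
\end{example}

\begin{example}\label{E2}
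Now let the coefficient of $w^2$ depend on $x$. That is, consider
\[
f(x,w)=\big(P(x),\,-w+b(x)w^2+\cdots\big).
\]
Let $x$ have period $m$ under $P$, with multiplier not a root of unity. The
multiplier of $(x,0)$ transverse to the line $w=0$ is $(-1)^m$.

If $m$ is odd, the quadratic term of the return map of the fibre is not resonant. It
disappears in the normal form, so $f^{2m}$ has index at least $3$ at $(x,0)$, and an
orbit of period $2m$ is hidden there. If $m$ is even, the quadratic term is resonant.
When it is nonzero, the index is only $2$, and the hidden orbit has period $m$.

Thus the index of $f^n$ at $(x,0)$ depends on the parity of the period of $x$, and
not only on $n$. The points of odd period in $\Fix(P^n)$ form the set
$\Fix(P^{n'})$. If $P$ has degree $d$, we therefore expect a term $d^{n'}$ in
$N_n(f)$, and such a term produces a natural boundary.
\end{example}

To turn Example \ref{E2} into a proof we must do two things. We must exclude multiple
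periodic points away from the line, and we must determine the cycles of even period
at which the resonant term vanishes.

\section{Some basic results}\label{S3}

\begin{lemma}[Fatou; see {\cite[\S10]{Mi}}]\label{fatou}
Let $G$ be a polynomial of degree at least $2$. If the multiplier of a cycle of $G$
is a root of unity, then the orbit of some critical point converges to that cycle.
\end{lemma}

In particular, if every critical point of $G$ converges to an attracting cycle, then
all fixed points of all iterates of $G$ are simple.

The next lemma reduces Theorem \ref{main} to dimension two.

\begin{lemma}\label{raise}
Let $f=[F_0:F_1:F_2]\in\End_d(\PP^2)$, let $k\ge3$, and let
\[
\hat f=[F_0:F_1:F_2:Y_1^d:\dots:Y_{k-2}^d]\in\End_d(\PP^k),
\]
where the $Y_j$ are new variables. Then
\[
\zeta_{\hat f}(t)=\zeta_f(d^{k-2}t)\prod_{j=0}^{k-3}(1-d^jt)^{-1}.
\]
\end{lemma}

\begin{proof}
Put $F=(F_0,F_1,F_2)$. Each fixed point of $f^n$ has a representative
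$v\in\C^3\setminus\{0\}$ with $F^n(v)=v$. The points of $\PP^k$ above it are the
points $[v:y]$ with $y\in\C^{k-2}$. Such a point is fixed by $\hat f^n$ exactly when
$y_j^{d^n}=y_j$ for all $j$. The points $[0:y]$ contribute
$\sum_{j=0}^{k-3}d^{jn}$ further fixed points. Hence
$N_n(\hat f)=d^{(k-2)n}N_n(f)+\sum_{j=0}^{k-3}d^{jn}$.
\end{proof}

\begin{lemma}\label{boundary}
Let $d\ge2$ and $C>0$. For each integer $R\ge2$, let $\beta_R$ be a periodic function
on the positive integers with $|\beta_R|\le CR$. Assume that infinitely many
$\beta_R$ are not identically zero, and that
\begin{equation}\label{shape}
a_n=\sum_{R\mid n,\ R\ge2}\beta_R(n/R)\,d^{n/R}+O(n^2).
\end{equation}
Then $\sum a_nt^n$ is holomorphic for $|t|<d^{-1/2}$ and extends meromorphically to
$|t|<1$. Every point of the unit circle is a limit of its poles.
\end{lemma}

\begin{proof}
The function $B_R(s)=\sum_{M\ge1}\beta_R(M)s^M$ is rational. Its poles lie on
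$|s|=1$, and it has at least one pole if $\beta_R\not\equiv0$. Up to a function
holomorphic in the unit disc, our series equals $\sum_{R\ge2}B_R(dt^R)$. If
$|t|\le\theta<1$ and $R$ is large, then $|B_R(dt^R)|\le2CRd\,\theta^R$. So the sum is
meromorphic in the unit disc.

The poles of the $R$-th term lie on the circle $|t|=d^{-1/R}$. These circles are
distinct, so no pole is cancelled. The set of poles of the $R$-th term is invariant
under rotation by $2\pi/R$, and it is nonempty for infinitely many $R$. This gives
the last assertion.
\end{proof}

\begin{lemma}\label{holo}
Let $\zeta$ be a convergent power series with $\zeta(0)=1$. Suppose that
$t\zeta'/\zeta$ is meromorphic in a disc centred at $0$, and that its poles
accumulate at every boundary point. Then $\zeta$ is not holonomic.
\end{lemma}

\begin{proof}
A holonomic series can be continued along every path that avoids a certain finite
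set. Continue $\zeta$ inside the disc to a boundary point $t_0$ outside that set.
Then $t\zeta'/\zeta$ is meromorphic near $t_0$, so its poles cannot accumulate
there.
\end{proof}

\section{Compositions of fibre mappings}\label{S4}

Let $g_0,\dots,g_{n-1}$ be polynomials of degree $d\ge2$ of the form
\begin{equation}\label{gi}
g_i(w)=-w+b_iw^2+O(w^3),
\end{equation}
and put
\[
G=g_{n-1}\circ\dots\circ g_0,\qquad S=\sum_{i=0}^{n-1}(-1)^ib_i .
\]
We call the sequence $(g_i)$ \emph{tame} if every nonzero fixed point of $G$ in $\C$
is simple and $\mu_G(0)\le3$.

\begin{lemma}\label{count}
If $(g_i)$ is tame, the number of distinct fixed points of $G$ in $\C$ is
\[
\begin{cases}
d^n&\text{if $n$ is odd,}\\
d^n-1&\text{if $n$ is even and $S\ne0$,}\\
d^n-2&\text{if $n$ is even and $S=0$.}
\end{cases}
\]
Moreover, for fixed $n$ and $d$, tameness is an open condition on sequences of the
form \eqref{gi}.
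\end{lemma}

\begin{proof}
If $n$ is odd, then $G'(0)=-1$ and $0$ is simple. Let $n$ be even. Put
$w_{i+1}=g_i(w_i)$ and $v_i=(-1)^iw_i$. Then
$v_{i+1}=v_i-(-1)^ib_iv_i^2+O(v_i^3)$, and so
\[
G(w)=w-Sw^2+O(w^3).
\]
Hence $\mu_G(0)=2$ if $S\ne0$, and $\mu_G(0)=3$ if $S=0$. This gives the count.

Under a small perturbation, simple fixed points remain simple, and the total
multiplicity near $0$ is unchanged. For even $n$ this total is at most $3$, and the
point $0$ itself accounts for at least $2$. So any other fixed point near $0$ is
simple.
\end{proof}

We now give a criterion for tameness that is uniform in $n$. It uses the Schwarzian
derivative $\mathcal Sg=g'''/g'-\frac32(g''/g')^2$, in the way introduced by
Singer \cite{Si}.

\begin{lemma}\label{real}
Suppose that the $g_i$ have real coefficients. Let $I$ be a compact real interval
containing $0$, and let $\rho>0$. Assume the following for every $i$.

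\textrm{(1)} $g_i(I)\subset I$, and $g_i'<0$ and $\mathcal Sg_i<0$ on $I$.

\textrm{(2)} $|g_i(w)|\ge2|w|$ for all $w\in\C$ with $|w|\ge\rho$.

\textrm{(3)} Every critical value of $g_i$ lies in $I$ or has modulus at least $\rho$.

\noindent Then $(g_i)$ is tame.
\end{lemma}

\begin{proof}
A critical value of $G$ is the image of a critical value of some $g_i$ under
$g_{n-1}\circ\dots\circ g_{i+1}$. So every critical orbit of $G$ either enters $I$
and stays there, or tends to infinity. By Lemma \ref{fatou}, every multiple fixed
point of $G$ lies in $I$.

If $n$ is odd, then $G'<0$ on $I$, so there is no such point. Let $n$ be even. Then
$G'>0$ on $I$, and $\mathcal SG<0$ on $I$ by the chain rule for $\mathcal S$. The
function $\phi=(G')^{-1/2}$ satisfies $\phi''=-\frac12\phi\,\mathcal SG>0$. Hence
$G'-1$ has at most two zeros in $I$, counted with multiplicity. By Rolle's theorem,
$G(w)-w$ has at most three. Since $\mu_G(0)\ge2$, the sequence is tame.
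\end{proof}

\begin{lemma}\label{families}
Every finite sequence taken from one of the following families is tame. In each
family $b$ is real.

\textrm{(a)} $bw^2-w$, with $|b-1|\le\frac1{100}$.

\textrm{(b)} $w^3+bw^2-w$, with $|b|\le\frac15$.

\textrm{(c)} $\delta w^d+w^3+bw^2-w$, with $|b|\le\frac15$. Here $d>3$, and
$\delta>0$ is fixed and sufficiently small in terms of $d$.
\end{lemma}

\begin{proof}
We check the hypotheses of Lemma \ref{real}. In cases (a) and (b), any large $\rho$
will do.

(a) Take $I=[-0.3,\,0.4]$. On $I$ we have $g'\le-1+0.808<0$ and
$\mathcal Sg=-\frac32(2b/g')^2<0$. Also $0<g(-0.3)<0.4$ and $-0.3<g(0.4)<0$. The
critical value $-1/(4b)$ lies in $I$.

(b) Take $I=[-\frac12,\frac12]$. On $I$ we have $g'\le\frac34+\frac15-1<0$ and
$\mathcal Sg\le6/g'<0$. Since $g'(\pm\frac23)\ge\frac1{15}$, the two critical points
are simple and lie in $(-\frac23,\frac23)$. On this interval
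\[
|g|\le\frac2{3\sqrt3}+\frac4{45}<\frac12 .
\]
Hence $g(I)\subset I$, and both critical values lie in $I$.

(c) The inequalities in (b) are strict and uniform in $b$. So for small $\delta$,
condition (1) still holds, and two critical points remain real with critical values
in $I$. Put $\tau=\delta^{-1/(d-3)}$. As $\delta\to0$,
\[
\tau^{-3}g(\tau y)=y^d+y^3+b\tau^{-1}y^2-\tau^{-2}y\longrightarrow y^d+y^3 .
\]
The limit has $d-3$ nonzero critical points, given by $y^{d-3}=-3/d$, and its values
$(1-3/d)y^3$ at these points are nonzero. Hence the other $d-3$ critical values of
$g$ have modulus at least a constant times $\tau^3$. This exceeds $2\tau$ when
$\delta$ is small. For $|w|\ge2\tau$, the same display gives
$|g(w)|\ge\frac12|w|^3\ge2|w|$. So we may take $\rho=2\tau$.
\end{proof}

\section{Counting the vanishing alternating sums}\label{S5}

Let $n$ be even, let $x_0\in\Fix(P^n)$ have period $m$ under a mapping $P$, and put
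$x_i=P^i(x_0)$. For any function $b$ we have
\begin{equation}\label{parity}
\sum_{i=0}^{n-1}(-1)^ib(x_i)=
\begin{cases}
0&\text{if $m$ is odd,}\\[2pt]
\displaystyle\frac nm\sum_{i=0}^{m-1}(-1)^ib(x_i)&\text{if $m$ is even.}
\end{cases}
\end{equation}
The first line is the absence of resonance seen in Example \ref{E2}. We study the
second line for quadratic polynomials and for Chebyshev polynomials.

\subsection*{Quadratic polynomials}
Let $\Phi_m(z,c)$ be the $m$-th dynatomic polynomial of $z^2+c$. It is monic in $z$,
and its roots include all points of period $m$. We use the theorem of Bousch
\cite{Bo} that $\Phi_m$ is irreducible over $\C(c)$; see also \cite{BT}.

\begin{lemma}\label{quad}
Let $\lambda$ be transcendental, let $m$ be even, and let $x_0,\dots,x_{m-1}$ be a
cycle of period $m$ of $x^2+\lambda x$. Then
\[
\sum_{i=0}^{m-1}(-1)^ix_i\ne0\qquad\text{and}\qquad
\sum_{i=0}^{m-1}(-1)^i\frac{x_i}{x_i+\lambda}\ne0 .
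\]
\end{lemma}

\begin{proof}
We first show that all points of period $m$ are conjugate over $\Q(\lambda)$. The
translation $z=x+\lambda/2$ conjugates our polynomial to $z^2+c$, where
$1-4c=(1-\lambda)^2$. Regard $c$ as a variable. If $\Phi_m$ were reducible over the
quadratic extension $\C(c,\sqrt{1-4c})$, then the field $\C(c)[z]/(\Phi_m)$ would
contain $\sqrt{1-4c}$. It would then be ramified over $c=\frac14$.

However, $\Phi_m(z,\frac14)$ has simple roots. Indeed, by Lemma \ref{fatou}, the only
multiple fixed point of an iterate of $z^2+\frac14$ is $z=\frac12$. It has index $2$
for every iterate, so it is not a root of $\Phi_m$ for $m>1$. Therefore $\Phi_m$ is
irreducible over $\Q(\lambda)$.

Each of the two sums is a rational function of $x_0$ over $\Q(\lambda)$. So it is
enough to find, for each sum, one cycle on which it is nonzero. Any two
transcendental numbers correspond under a field automorphism of $\C$, so we may also
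take $\lambda$ as small as we wish.

Put $q(y)=\sum_{i<m}(-1)^iy^{2^i}$. The second sum equals
$-\lambda\sum(-1)^i/(x_i+\lambda)$. Let $\xi$ have period $m$ under $x^2$. As
$\lambda\to0$, there is a point $x_0$ of period $m$ tending to $\xi$. The first sum
then tends to $q(\xi)$, and the second sum divided by $-\lambda$ tends to
$q(1/\xi)$.

The polynomial $q$ has fewer than $2^{m-1}$ nonzero roots. The points $\xi$ are
nonzero and are permuted by inversion. Their number is at least
\[
2^m-\sum_{j=1}^{m/2}2^j=2^m-2^{m/2+1}+2\ge2^{m-1}.
\]
So $q(\xi)\ne0$ for some $\xi$, and the lemma follows.
\end{proof}

\subsection*{Chebyshev polynomials}
For $D\ge2$, define $T_D$ by $T_D(z+z^{-1})=z^D+z^{-D}$. The set $\Fix(T_D^n)$
consists of $D^n$ points of $[-2,2]$. The periodic points are the numbers
$x=z+z^{-1}$, where $z$ is a root of unity whose order $N=N(x)$ is prime to $D$. The
period of $x$ is the order of $D$ in $(\Z/N)^\times/\{\pm1\}$.

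For a squarefree integer $r$ with $r^2\mid N$, put
\[
U_r=\{h\in(\Z/N)^\times:\ h\equiv1\bmod N/r\}.
\]
The map $j\mapsto1+jN/r$ is an isomorphism from $\Z/r$ onto $U_r$. The group $U_r$
is the product of the groups $U_\ell$ for the primes $\ell\mid r$.

The following lemma is a form of the known criterion for the vanishing of Gaussian
periods; compare \cite{DGV}. We include the proof.

\begin{lemma}\label{gauss}
Let $z$ be a primitive $N$-th root of unity. Let $\Gamma$ be a subgroup of
$(\Z/N)^\times$, and let $\chi:\Gamma\to\{\pm1\}$ be a character. Then
$\sum_{h\in\Gamma}\chi(h)z^h=0$ if and only if there is a prime $\ell$ with
$\ell^2\mid N$ and $U_\ell\subset\ker\chi$.
\end{lemma}

\begin{proof}
For a character $\psi$ of $(\Z/N)^\times$, let $\tau(\psi)=\sum_h\psi(h)z^h$. The
Galois conjugate of our sum under $z\mapsto z^a$ is the average of
$\overline{\psi(a)}\,\tau(\psi)$ over all $\psi$ extending $\chi$. By the linear
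independence of characters, the sum vanishes if and only if $\tau(\psi)=0$ for all
these $\psi$.

If $\psi$ has conductor $N_0$, then $\tau(\psi)\ne0$ exactly when $N/N_0$ is
squarefree and prime to $N_0$ \cite[\S9.2]{MV}. Equivalently, $\psi$ is nontrivial on
$U_\ell$ for every prime $\ell$ with $\ell^2\mid N$.

If some $U_\ell$ lies in $\ker\chi$, no extension of $\chi$ has this property.
Otherwise, let $U'$ be the product of those $U_\ell$ that are not contained in
$\Gamma$. It is cyclic of squarefree order, and $U'\cap\Gamma=\{1\}$. Extend $\chi$
to $\Gamma\times U'$ by a faithful character of $U'$, and then to $(\Z/N)^\times$.
This extension has the required property.
\end{proof}

For squarefree $r>1$, let $B_{D,r}$ be the set of periodic points $x$ of $T_D$ such
that $r^2\mid N(x)$ and $U_r$ lies in the subgroup $\langle D,-1\rangle$. Let
$W_D(n)$ be the number of points of $\Fix(T_D^n)$ that lie in $B_{D,\ell}$ for some
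prime $\ell$. We write $\rad R$ for the product of the primes dividing $R$.

\begin{lemma}\label{W}
There are periodic functions $\gamma_{D,R}$, with $|\gamma_{D,R}|\le R$, such that
\[
W_D(n)=\sum_{R\mid n,\ R\ge2}\gamma_{D,R}(n/R)\,D^{n/R}+O(n^2).
\]
If $\ell$ is a prime not dividing $D$, then $\gamma_{D,\ell}\not\equiv0$.
\end{lemma}

\begin{proof}
Fix a squarefree $r>1$. We count the points $x=z+z^{-1}$ of
$B_{D,r}\cap\Fix(T_D^n)$. If $-1\in U_r$, then $N/r\le2$, which forces $r=2$, $N=4$
and $x=0$. We leave this point aside.

For any other point, $U_r$ embeds in $\langle D,-1\rangle/\{\pm1\}$. This group is
cyclic and generated by $D$, and its order $m$ divides $n$. So $r\mid m$. Let
$v_\ell$ denote the $\ell$-adic valuation. There is exactly one divisor $R$ of $n$
with $\rad R=r$ for which $D^{n/R}$ has order $r$ in this cyclic group. It is given by
\[
v_\ell(R)=v_\ell(n)-v_\ell(m)+1\qquad(\ell\mid r).
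\]
Put $M=n/R$. There is exactly one sign $s=\pm1$ such that $sD^M$ generates $U_r$.
With $A=sD^M-1$, we then have
\begin{equation}\label{cond}
r\mid A,\qquad\text{and $z^A$ is a primitive $r$-th root of unity.}
\end{equation}

Conversely, let $R\mid n$ with $\rad R=r$, let $s=\pm1$, and let $z$ satisfy
\eqref{cond}. The order $N$ of $z$ divides $rA$, so it is prime to $D$. Also
$\gcd(N,A)=N/r$. Hence $v_\ell(N)=v_\ell(A)+1\ge2$ for every prime $\ell\mid r$, and
$A=jN/r$ with $j$ prime to $r$. Thus $r^2\mid N$, and $sD^M$ generates $U_r$. So
$x\in B_{D,r}$. Since $r\mid R$, we have $D^n\equiv\pm1\bmod N$, and so
$x\in\Fix(T_D^n)$.

When $r\mid A$, the number of $z$ satisfying \eqref{cond} is $\varphi(r)(D^M-s)$,
where $\varphi$ is Euler's function. Each $x$ comes from two values of $z$. Put
\[
\kappa_r(M)=\tfrac12\#\{s\in\{1,-1\}:\ D^M\equiv s\bmod r\}.
\]
This is a periodic function of $M$. We have shown that
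\[
\#\big(B_{D,r}\cap\Fix(T_D^n)\setminus\{0\}\big)
=\sum_{R\mid n,\ \rad R=r}\varphi(r)\big(\kappa_r(n/R)D^{n/R}+O(1)\big),
\]
with an absolute implied constant.

The set $B_{D,r}$ is the intersection of the sets $B_{D,\ell}$ with $\ell\mid r$. By
inclusion and exclusion, the lemma holds with
$\gamma_{D,R}=(-1)^{\omega-1}\varphi(r)\kappa_r$. Here $r=\rad R$, and $\omega$ is
the number of primes dividing $r$. The total error is
$O(\sum_{R\mid n}R)=O(n^2)$. Finally, $\kappa_\ell(\ell-1)>0$ for every prime
$\ell\nmid D$.
\end{proof}

\begin{proposition}\label{cheb}
For even $n$, let $V_n$ be the number of $x\in\Fix(T_d^n)$ such that
$\sum_{i<n}(-1)^iT_d^i(x)=0$. For odd $n$, put $V_n=0$. Then the sequence $(V_n)$
satisfies the hypotheses of Lemma \ref{boundary}.
\end{proposition}

\begin{proof}
Let $n$ be even, and let $x=z+z^{-1}\in\Fix(T_d^n)$ have period $m$. If $m$ is odd,
the sum vanishes by \eqref{parity}. There are $d^{n'}$ such points.

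If $m$ is even, then $\chi(\pm d^i)=(-1)^i$ defines a character of
$\Gamma=\langle d,-1\rangle$ with kernel $\langle d^2,-1\rangle$. The sum equals
$(n/m)\sum_{h\in\Gamma}\chi(h)z^h$. By Lemma \ref{gauss}, it vanishes exactly when
$x\in B_{d^2,\ell}$ for some prime $\ell$.

We have $\Fix(T_d^n)=\Fix(T_{d^2}^{n/2})$. For points of odd period,
$\langle d^2,-1\rangle=\langle d,-1\rangle$. Therefore
\[
V_n=d^{n'}+W_{d^2}(n/2)-W_d(n')\qquad(n\text{ even}).
\]

Now apply Lemma \ref{W}. Each of the three terms, taken to be zero for odd $n$, has
the form \eqref{shape}. Its contribution to $\beta_R(M)$ is as follows.
\begin{itemize}
\item The first term contributes $1-e(M)$ when $R=2^j$ with $j\ge1$.
\item The second contributes $\gamma_{d^2,R}(M/2)$ for even $M$, and $0$ for odd $M$.
\item The third contributes $-(1-e(M))\gamma_{d,R'}(M)$ when $R=2^jR'$, with $j\ge1$
and $R'>1$ odd.
\end{itemize}
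Thus $\beta_R$ is periodic and $|\beta_R|\le3R$. If $R$ is an odd prime not dividing
$d$, only the second term contributes, and $\beta_R\not\equiv0$.
\end{proof}

\section{Proof of the main theorem}\label{S6}

The implication (C)$\Rightarrow$(A) is Theorem \ref{Hink}, and (A)$\Rightarrow$(B) is
clear. By Lemma \ref{holo}, the implication (B)$\Rightarrow$(C) follows from
property (ii). So it remains to construct the mappings described in the theorem.

The construction in Lemma \ref{raise} preserves polynomial mappings and rational
coefficients. It replaces $\zeta_f(t)$ by $\zeta_f(d^{k-2}t)$ times a rational
function. We may therefore assume that $k=2$.

Each mapping below will satisfy
\begin{equation}\label{N}
N_n(f)=d^{2n}+d^n+1-e(n)\,d^n-V_n
\end{equation}
for some sequence $(V_n)$ that vanishes at odd $n$. Then
\begin{equation}\label{zeta}
\zeta_f(t)=\frac{\sqrt{1-d^2t^2}}{(1-t)(1-dt)(1-d^2t)}
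\exp\Big(-\sum_{n\ge1}V_n\frac{t^n}{n}\Big).
\end{equation}
Hence (i) and (ii) hold as soon as $(V_n)$ satisfies the hypotheses of Lemma
\ref{boundary}. We divide the rest of the proof into three parts.

\medskip
\noindent\textbf{Part 1. Degree $d\ge3$, with rational coefficients.}

\begin{proof}
Let $\delta=0$ if $d=3$. If $d>3$, let $\delta$ be a positive rational number as in
Lemma \ref{families}(c). Put
\[
f(x,w)=\big(T_d(x),\ \delta w^d+w^3+\tfrac1{10}xw^2-w\big).
\]
The homogeneous parts of degree $d$ have no common nonzero root, so $f$ extends to an
element of $\End_d(\PP^2)$.

On the line at infinity, in the coordinate $u=w/x$, the mapping is
$u\mapsto u^3+u^2/10$ if $d=3$, and $u\mapsto\delta u^d$ if $d>3$. In both cases all
finite critical points converge to the attracting fixed point $0$. So $f^n$ has
$d^n+1$ fixed points on this line.

The fixed points of $f^n$ in $\C^2$ lie over the $d^n$ points $x\in\Fix(T_d^n)$. Over
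such a point, $f^n$ is a composition of polynomials \eqref{gi} with
$b_i=T_d^i(x)/10\in[-\frac15,\frac15]$. This sequence is tame by Lemma
\ref{families}. By Lemma \ref{count}, formula \eqref{N} holds with the sequence
$(V_n)$ of Proposition \ref{cheb}. That proposition completes this part.
\end{proof}

\noindent\textbf{Part 2. Degree $2$, with a transcendental coefficient.}

\begin{proof}
Let $f=f_\lambda$ be given by \eqref{flambda}, with $\lambda$ transcendental. Its
quadratic part is $(x^2,w^2-xw)$, so $f\in\End_2(\PP^2)$. Applying a field
automorphism of $\C$, we see that $N_n(f_\lambda)$ is the same for all transcendental
$\lambda$. So we fix $n$ and take $\lambda$ sufficiently small in terms of $n$.

On the line at infinity, $f$ acts by $u\mapsto u^2-u$. By Lemmas \ref{families}(a)
and \ref{count}, $f^n$ has $2^n+1-2e(n)$ fixed points there.

Let $P(x)=x^2+\lambda x$. Since $\lambda$ is small, $P^n$ has $2^n$ simple fixed
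points. One of them is $0$, and the others are close to the unit circle. Over $x=0$
the fibre mapping is $w^2-\lambda w$, and its $n$-th iterate has $2^n$ distinct fixed
points.

Over the other periodic points we use the coordinate $u=w/x$. The fibre mapping
becomes
\[
u\mapsto-u+\frac{x}{x+\lambda}\,u^2 ,
\]
which is close to $u^2-u$. Since tameness is an open condition, the resulting
sequences are tame. For even $n$, by \eqref{parity} and Lemma \ref{quad}, the sum $S$
vanishes exactly when $x$ has odd period. There are $2^{n'}-1$ such nonzero points.
Lemma \ref{count} now gives
\begin{align*}
N_n(f)&=2^n+1-2e(n)+4^n-e(n)\big((2^n-1)+(2^{n'}-1)\big)\\
&=4^n+2^n+1-e(n)\big(2^n+2^{n'}\big).
\end{align*}

This is \eqref{N} with $V_n=e(n)2^{n'}$. This sequence has the form \eqref{shape},
with $\beta_R(M)=1-e(M)$ for $R=2,4,8,\dots$, and $\beta_R=0$ for all other $R$. So
Lemma \ref{boundary} applies. Finally,
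\[
\sum_{n\ge1}V_n\frac{t^n}{n}
=\sum_{j\ge1}2^{-j}\sum_{M\text{ odd}}\frac{(2t^{2^j})^M}{M}
=\sum_{j\ge1}2^{-j-1}\log\frac{1+2t^{2^j}}{1-2t^{2^j}},
\]
and \eqref{zeta} gives \eqref{formula}.
\end{proof}

\noindent\textbf{Part 3. Degree $2$, with rational coefficients.}

\begin{proof}
Use homogeneous coordinates $[X:Y:W]$, put $L=X+Y/1000$, and define
\[
f[X:Y:W]=\big[XL:\ 100(Y^2-X^2):\ W(W-L)\big].
\]
These forms have no common nonzero root. On the invariant line $X=0$, in the
coordinate $W/Y$, the mapping is a quadratic polynomial with an attracting fixed
point at $0$. This point attracts the critical point, so $f^n$ has $2^n+1$ fixed
points on that line.

In the coordinates $y=Y/X$ and $u=W/X$ we have
\[
f(y,u)=\big(Q(y),\,-u+b(y)u^2\big),\qquad
b(y)=\frac1{1+y/1000},\quad Q(y)=100(y^2-1)\,b(y).
\]
Let $J_+=[0.9,\,1.1]$ and $J_-=-J_+$. On each of these intervals $|Q'|>100$, and the
image of each contains $[-2,2]$. So every word $(s_0,\dots,s_{n-1})\in\{+,-\}^n$
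determines exactly one fixed point $y_0$ of $Q^n$ with
$y_i=Q^i(y_0)\in J_{s_i}$ for all $i$. Since $Q(\infty)=\infty$, these $2^n$ points
are all the finite fixed points of $Q^n$.

By Lemmas \ref{families}(a) and \ref{count}, formula \eqref{N} holds. For even $n$,
the number $V_n$ counts the words for which $S=\sum(-1)^ib(y_i)$ vanishes.

We claim that $V_n\le2^{n-1}$. Take two words that differ only in the last letter.
Let $(y_i)$ and $(\tilde y_i)$ be their orbits, and let $S$ and $\tilde S$ be their
sums. Put $\Delta=|y_{n-1}-\tilde y_{n-1}|>0$. Then
\[
|y_{n-1-j}-\tilde y_{n-1-j}|\le100^{-j}\Delta\qquad(1\le j\le n-1).
\]
On $[-1.1,\,1.1]$ we have $0.99\le1000|b'|\le1.01$. Hence
\[
1000\,|S-\tilde S|\ge(0.99-1.01/99)\,\Delta>0 .
\]
So at most one of the two sums vanishes, which proves the claim.

Suppose that $\zeta_f$ is rational. Let $\nu\in\Z$ be the order at $t=\frac12$ of
$(1-t)(1-2t)(1-4t)\zeta_f(t)$. Taking the logarithmic derivative and using \eqref{N},
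we get
\[
\nu=\lim_{t\uparrow1/2}\,(1-2t)\sum_{n\text{ even}}(2^n+V_n)t^n .
\]
Since $0\le V_n\le2^{n-1}$, this limit lies in $[\frac12,\frac34]$. This is a
contradiction, and the proof of Theorem \ref{main} is complete.
\end{proof}

\begin{remark}
The function $\zeta_{f_\lambda}$ satisfies no algebraic differential equation at all.
Indeed, up to a rational function, $-Z_{f_\lambda}$ equals
\[
K(t)=\sum_{j\ge1}\frac{2t^{2^j}}{1-4t^{2^{j+1}}},
\qquad\text{and}\qquad K(t)-K(t^2)=\frac{2t^2}{1-4t^4}.
\]
A power series that satisfies a linear Mahler equation is either rational or
differentially transcendental over $\C(t)$ \cite{ADH}, and $K$ is not rational.
\end{remark}

\section{Proof of Theorem \ref{auto}}\label{S7}

The fixed points of $H^n$ correspond to the solutions $(x_i,w_i)_{i\in\Z/n}$ of
\begin{align}
x_{i+1}-ax_{i-1}&=x_i^2+\lambda x_i,\label{xs}\\
w_{i+1}-(a-1)w_i-aw_{i-1}&=\eta x_iw_i^2+w_i^3.\label{ws}
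\end{align}
The leading forms $x_i^2$ have no common nonzero root, and the same holds for the
$w_i^3$. So, counted with multiplicity, \eqref{xs} has $2^n$ solutions, and
\eqref{ws} has $3^n$ solutions for each of them. These solutions depend continuously
on the parameters.

As in Part 2, $N_n(H)$ is the same for all algebraically independent triples. We fix
$n$, take $\lambda$ and $\eta$ small, and then take $a$ small in terms of $\lambda$.

At $\lambda=a=0$, all solutions of \eqref{xs} are simple. So for our parameters
\eqref{xs} has $2^n$ distinct solutions, and they keep their periods. Exactly
$2^{n'}$ of them have odd period. Let $n$ be even. By \eqref{parity}, Lemma
\ref{quad} and continuity in $a$, the sum $\sum_{i<n}(-1)^ix_i$ vanishes precisely
for the solutions of odd period.

At $\eta=a=0$, the system \eqref{ws} describes the fixed points of the $n$-th iterate
of $w^3-w$. By Lemmas \ref{families}(b) and \ref{count}, its nonzero solutions are
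simple. The zero solution has multiplicity $1$ for odd $n$, and $3$ for even $n$.
Hence, for our parameters, \eqref{ws} has $3^n$ distinct solutions when $n$ is odd.
When $n$ is even, it has $3^n-3$ simple solutions away from $0$, and its solutions
near $0$ have total multiplicity $3$.

Let $n$ be even. The left side of \eqref{ws} is a circulant operator. Its eigenvalues
are $\xi^{-1}(\xi+1)(\xi-a)$, where $\xi^n=1$. So it has corank one, and the vector
$((-1)^i)$ spans both its left and its right kernel. By the implicit function
theorem, \eqref{ws} reduces near $0$ to one equation in the kernel coordinate
$\sigma$, of the form
\[
\eta\Big(\sum_{i<n}(-1)^ix_i\Big)\sigma^2+O(\sigma^3)=0 .
\]
If $(x_i)$ has even period, the zero solution thus has multiplicity $2$, and there is
one further simple solution near it. If $(x_i)$ has odd period, the zero solution has
multiplicity $3$. Therefore
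\[
N_n(H)=6^n-e(n)\big(2^n+2^{n'}\big).
\]
The computation at the end of Part 2 now gives $\zeta_H(t)=\Theta(t)/(1-6t)$. By
Lemmas \ref{boundary} and \ref{holo}, this function is not holonomic. \qed

\end{document}
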